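\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\BR}{\mathbf{R}}
\newcommand{\BC}{\mathbf{C}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\BD}{\mathbf{D}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\inr}{int}
\DeclareMathOperator{\length}{length}

\title[Examples of area minimizing surfaces]{Short Proofs for Three Examples of Area Minimizing Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of three results of Coskunuzer. The first is that a curve
on the boundary of a mean convex ball in $\BR^3$ may bound no embedded disk that
minimizes area in $\BR^3$. Our curve is explicit and lies on the catenoid. The
second is that White's decomposition theorem fails in a punctured $3$-torus. The
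third is that absolutely area minimizing surfaces with disjoint boundaries can
intersect, in each of the two homological situations that allow it. Each example
rests on a topological obstruction and at most a crude comparison of areas. No
bridge principle or limit of minimizers is used.
\end{abstract}

\maketitle

\section{Introduction}

Coskunuzer \cite{Co2} showed that three familiar properties of area minimizing
surfaces break down outside their usual settings. We reprove all three results.

The first concerns the theorem of Meeks and Yau that a least area disk in a mean
convex domain $M$, with boundary in $\partial M$, is embedded. For
$M\subset\BR^3$, the least area disk in all of $\BR^3$ with the same boundary
need not be embedded. The proof in \cite{Co2} joins two minimal disks by the
bridge principle, surrounds the result by a mean convex domain, and locates the
minimizer in $\BR^3$ by compactness of currents and monotonicity. A later variant
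\cite{Co3} also pushes a thin hook through a minimizer whose position must be
known. We do not locate the minimizer at all. We write down a curve on the
catenoid that bounds a disk of area $O(Le^L)$, while all its embedded disks have
area at least of order $e^{3L/2}$ (Theorem \ref{thmI}).

The second concerns White's theorem that in $\BR^3$ a minimizer with boundary
$k\Gamma$ splits into $k$ minimizers with boundary $\Gamma$. In \cite{Co2} this
is disproved in a punctured $3$-torus by tuning two minimizers to equal area and
joining them with a tube. In the same manifold we take an arc in whose complement
$k\Gamma$ bounds and $\Gamma$ does not, and we enlarge the metric around the arc.
Then $k\Gamma$ bounds far less area than $\Gamma$ itself (Theorem \ref{thmII}).

The third says that if minimizers with disjoint boundaries in $\partial M$
intersect, then either the boundaries are not homologous in $\partial M$ or
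$H_2(M)\neq0$, and that both cases occur (Theorem \ref{thmIII}). For the first
case, \cite{Co2} uses two catenoids, two handles and the bridge principle of
\cite{BC}. We use two curves on a handlebody which bound no disjoint surfaces
whatever. Both cases follow from the fact that two coordinate tori in the
$3$-torus cannot be made disjoint.

Several ideas are borrowed. Forcing an embedded disk to cross a family of
parallel lines is the method of Hass, Snoeyink and Thurston \cite{HST} and of
Hass, Lagarias and Thurston \cite{HLT}. Earlier, Almgren and Thurston \cite{AT}
found unknots that bound no embedded minimal disk. Our curve forms a Whitehead
link with each of the lines, and linking in a cyclic cover is a classical way to
detect that link. Spadaro \cite{Sp} used a domain bounded by a catenoid to show
that the minimizer in $\BR^3$ can leave $M$. The punctured $3$-torus, and the use
of two flat tori in Example III-B, come from \cite{Co2}. The first assertion of
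Theorem \ref{thmIII} is known (\cite[Lemma 4.1]{Co1}; see also \cite{Ha}), and we
include its proof by the exchange argument of Meeks and Yau.

Section 2 fixes the terminology and lists the standard facts we need. Sections 3,
4 and 5 treat the three results in turn and are independent of one another.

\section{Preliminaries}

As in \cite{Co1,BC}, the $3$-manifolds $M$ are compact and orientable. Curves are
smooth, homology has integer coefficients, and $|\cdot|$ denotes area. We write
$\BD$ for the open unit disk and $T^3=\BR^3/\BZ^3$.

\begin{defn}
A \emph{disk spanning} a simple closed curve $\Gamma$ is a continuous map $f$ of
$\overline\BD$, locally Lipschitz in $\BD$, that takes $\partial\BD$
homeomorphically onto $\Gamma$. It is \emph{area minimizing in $X$} if its area
is least among such disks in $X$. Area minimizing disks in $\BR^3$ exist by the
theorem of Douglas and Rad\'o.
\end{defn}

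\begin{defn}
A \emph{surface} is oriented and may have any topology and integer
multiplicities; formally it is an integral $2$-current. We write $m(k\Gamma)$ for
the least area of a surface in $M$ with boundary $k\Gamma$. A surface attaining
this value is \emph{absolutely area minimizing}, or a \emph{minimizer}. A surface
$\Sigma$ is \emph{properly embedded} if it is smoothly embedded and
$\Sigma\cap\partial M=\partial\Sigma$.
\end{defn}

\begin{defn}
$M$ is \emph{mean convex} if $\partial M$ consists of finitely many smooth faces
of mean curvature $H\geq0$, and each face is the intersection of $M$ with a
smooth surface extending it in a larger manifold. The sign is such that round
balls have $H>0$. We call $M$ \emph{strictly mean convex} if $\partial M$ is
smooth and $H>0$.
\end{defn}

We quote two standard facts.

\begin{thm}[\cite{Fe,HS}; see {\cite[\S2]{BC}}]\label{exist}
Let $M$ be strictly mean convex, and let $\Gamma\subset\partial M$ be a simple
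closed curve that is nullhomologous in $M$. Then $k\Gamma$ bounds a minimizer for
each $k\geq1$. For $k=1$, every minimizer is properly embedded.
\end{thm}

A properly embedded minimizer with connected boundary is connected, since a
closed component could be discarded.

\begin{lem}[see {\cite[\S1]{FHS}}]\label{cross}
Two distinct, connected, properly embedded minimal surfaces meet in a set of zero
area. If they share an interior point, then they cross transversally at some
interior point.
\end{lem}

The following standard device makes a boundary mean convex at almost no cost in
area.

\begin{lem}\label{conformal}
Let $(M,g)$ have smooth boundary and let $\eta>1$. Then $M$ has a strictly mean
convex metric $\hat g$ with $\eta^{-1}|S|_g\leq|S|_{\hat g}\leq\eta|S|_g$ for all
surfaces $S$.
\end{lem}

\begin{proof}
Take a smooth function $\rho$ with $\rho=0$ and $\partial_\nu\rho=1$ on
$\partial M$, where $\nu$ is the outward unit normal. Put $\hat g=e^{2\psi}g$
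with $\psi=\e\sin(\rho/\e^2)$. Areas change by a factor between $e^{-2\e}$ and
$e^{2\e}$. The new mean curvature is $e^{-\psi}(H+2\partial_\nu\psi)=H+2/\e$.
Take $\e$ small.
\end{proof}

\section{Example I: The Meeks--Yau Theorem and Minimizers in $\BR^3$}

We begin with the theorem that the example is meant to test.

\begin{thm}[\cite{MY1,MY2}]\label{MY}
If $M$ is mean convex, each simple closed curve in $\partial M$ that is
contractible in $M$ spans an area minimizing disk in $M$, and every such disk is
embedded.
\end{thm}

If $M\subset\BR^3$ is convex, these disks also minimize area in $\BR^3$. For a
mean convex ball they can be very far from doing so. The next theorem contains
Example I of \cite{Co2}, together with the remark there on the ratio of the two
least areas.

\begin{thm}\label{thmI}
For each $R>1$ there are a mean convex ball $M\subset\BR^3$ and a smooth simple
closed curve $\Gamma\subset\partial M$ with the following property. Every disk
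spanning $\Gamma$ that is injective on $\BD$ has at least $R$ times the area of
an area minimizing disk in $\BR^3$.

In particular, no area minimizing disk in $\BR^3$ spanning $\Gamma$ is embedded,
and the area minimizing disks in $M$ are at least $R$ times as large.
\end{thm}

Write $\BR^3=\BC\times\BR$ with coordinates $(w,z)$. For $L\geq3$ let
\[
M=\{\,|w|\leq\cosh z,\ \ |z|\leq L+1\,\}.
\]
This ball is cut out by the catenoid and two planes, so it is mean convex. In the
coordinates $(\theta,z)\mapsto(e^{i\theta}\cosh z,z)$ on the catenoid, let
$\Gamma_0$ be the ellipse $\theta^2+z^2/L^2=1$, parametrized by
\[
\gamma_0(t)=\bigl(e^{i\cos t}\cosh(L\sin t),\ L\sin t\bigr).
\]
Fix a smooth nondecreasing function $\phi$ with $\phi(z)=0$ for $z\leq-1$ and
$\phi(z)=2\pi$ for $z\geq1$. The diffeomorphism $\tau(w,z)=(e^{i\phi(z)}w,z)$
preserves $M$ and gives its neck one full twist. Our curve is
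\[
\Gamma=\tau(\Gamma_0),\qquad \gamma=\tau\circ\gamma_0 .
\]
The curves $\Gamma$ and $\Gamma_0$ agree outside the solid cylinder
$Z=\{|w|\leq2,\ |z|\leq1\}$. Each meets $Z$ in two strands running from its
bottom to its top.

\medskip
\noindent{\bf Claim 1.} \emph{$\Gamma$ spans a disk of area at most $5Le^L$.}

\begin{proof}
Join $\gamma(t)$ to $\gamma(-t)$ by a segment; that is, put
\[
f(\cos t,\,s\sin t)=\tfrac{1+s}2\,\gamma(t)+\tfrac{1-s}2\,\gamma(-t),
\qquad 0\leq t\leq\pi,\quad |s|\leq1 .
\]
Each segment is vertical or lies in $Z$, so its length is at most $2L$. Hence
$|\partial_sf|\leq L$, and the area of $f$ is at most $L\cdot\length(\Gamma)$.
The metric of the catenoid is $\cosh^2z\,(d\theta^2+dz^2)$, and
$\theta=\cos t+\phi(z)$ along $\Gamma$. Therefore
\[
\length(\Gamma)\leq\int_\Gamma\cosh z\,(|d\theta|+|dz|)
\leq4\cosh L+4\pi\cosh1+4\sinh L\leq5e^L.\qedhere
\]
\end{proof}

Now consider the planar region
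\[
\Omega=\{\,re^{i\theta}:\ |\theta|<\tfrac12,\ \ 2<r<\cosh(3L/4)\,\}.
\]
It lies in the vertical projection of the part of the ellipse's interior with
$z>1$, because $\cosh1<2$ and $(\frac12)^2+(\frac34)^2<1$. So for $p\in\Omega$
the line $\ell=\{p\}\times\BR$ misses $Z$, $\Gamma_0$ and $\Gamma$. Moreover, the
upper arc $\Gamma_0\cap\{z\geq1\}$, closed up by a path in $Z$, winds once around
$\ell$.

\medskip
\noindent{\bf Claim 2.} \emph{If a disk $f$ spanning $\Gamma$ misses such a line
$\ell$, then $f$ is not injective on $\BD$.}

\begin{proof}
The universal cover of $\BR^3\setminus\ell$ is $\BC\times\BR=\BR^3$, with
covering map $(\zeta,z)\mapsto(p+e^\zeta,z)$. Let $\sigma$ generate the deck
group. The cylinder $Z$ lifts to disjoint copies $Z_n=\sigma^nZ_0$.

The untwisted curve $\Gamma_0$ bounds an embedded disk that misses $\ell$, namely
the union of the vertical segments from $\gamma_0(t)$ to $\gamma_0(-t)$. The
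lifts of this disk are disjoint. So a lift $K_0$ of $\Gamma_0$ is a closed curve,
and its linking number with $\sigma K_0$ is $0$.

The upper arc joins the two strands in $Z$ and winds once around $\ell$. Hence
the two strands of $K_0$ lie in consecutive copies of $Z$, say $Z_0$ and $Z_1$.
Those of $\sigma K_0$ then lie in $Z_1$ and $Z_2$.

Twisting every $Z_n$ turns $K_0$ and $\sigma K_0$ into lifts $K$ and $\sigma K$
of $\Gamma$. Each of $Z_0$ and $Z_2$ meets only one of the two curves, so the
twists there do not affect the linking number. In $Z_1$, a full twist is inserted
between a strand of one curve and a strand of the other. Thus $K$ and $\sigma K$
have linking number $\pm1$.

Lift $f$ to a disk $\tilde f$ spanning $K$. For $r$ close to $1$, the
restrictions of $\tilde f$ and $\sigma\tilde f$ to the circle of radius $r$ still
have linking number $\pm1$, so they cannot bound disjoint disks. Hence
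$\tilde f(x)=\sigma\tilde f(y)$ for some $x,y\in\BD$. Then $f(x)=f(y)$, and
$x\neq y$ because $\sigma$ has no fixed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmI}]
By Claim 2, the vertical projection of a spanning disk that is injective on $\BD$
covers $\Omega$. So the area of such a disk is at least
\[
|\Omega|=\tfrac12\bigl(\cosh^2(3L/4)-4\bigr)\geq\tfrac18e^{3L/2}-2 .
\]
For large $L$ this exceeds $R\cdot5Le^L$, and Claim 1 gives the first assertion.
The assertion about minimizers in $M$ follows from Theorem \ref{MY}.
\end{proof}

\begin{rmk}
The value $L=14$ already gives a curve none of whose area minimizing disks in
$\BR^3$ is embedded. That conclusion uses no minimal surface theory beyond the
fact that the catenoid is minimal.
\end{rmk}

\section{Example II: Failure of White's Decomposition}

White proved the following in all dimensions. We state it in $\BR^3$.

\begin{thm}[\cite{Wh}]
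Let $\Gamma\subset\BR^3$ be a simple closed curve. Every minimizer with boundary
$k\Gamma$ is the sum of $k$ minimizers with boundary $\Gamma$.
\end{thm}

Example II of \cite{Co2} is a strictly mean convex punctured $3$-torus in which
$m(2\Gamma)<2m(\Gamma)$, so that no such decomposition exists. We prove a
stronger inequality.

\begin{thm}\label{thmII}
Let $M=T^3\setminus\inr B$, where $B$ is a small round ball, and let $\Gamma$ be
the equator of $\partial M$. For each $k\geq2$ and $\e>0$ there is a strictly
mean convex metric on $M$ in which
\[
m(k\Gamma)<\e\,m(\Gamma).
\]
For $\e\leq1$, no minimizer with boundary $k\Gamma$ is a sum of $k$ minimizers
with boundary $\Gamma$.
\end{thm}

\begin{proof}
Join the poles of $\partial M$ by a properly embedded arc $\lambda\subset M$
which, with a diameter of $B$, forms a loop in the class $(0,0,k)\in H_1(T^3)$.
Consider the exact sequence
\[
H_2(M)\longrightarrow H_2(M,M\setminus\lambda)\cong\BZ
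\longrightarrow H_1(M\setminus\lambda).
\]
The first map is the intersection number with $\lambda$, so its image is $k\BZ$.
A hemisphere of $\partial M$ generates the middle group and has boundary
$\Gamma$. Therefore $\Gamma$ has order exactly $k$ in $H_1(M\setminus\lambda)$.

Fix a surface $S\subset M\setminus\lambda$ with $\partial S=k\Gamma$, and a
tubular neighborhood $U\cong\overline\BD\times[0,1]$ of $\lambda$ that misses
$S$. The curve $\Gamma$ is nonzero in the homology of the complement of each arc
$\{p\}\times[0,1]$, $p\in\BD$. So every surface with boundary $\Gamma$ meets all
of these arcs.

Given $a>0$, choose a metric on $M$ that agrees with the flat metric near $S$,
and that makes $U$ the product of an interval and a Euclidean disk of area $a$.
Projection to that disk shows that every smooth surface with boundary $\Gamma$
has area at least $a$. Apply Lemma \ref{conformal} with $\eta=2$, and then
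Theorem \ref{exist}. In the resulting strictly mean convex metric,
\[
m(\Gamma)\geq a/2,\qquad m(k\Gamma)\leq2|S|_{\rm flat}.
\]
Since $S$ does not depend on $a$, the inequality follows for large $a$.

Finally, by Lemma \ref{cross} there is no cancellation in a sum of $k$ minimizers
with boundary $\Gamma$. Such a sum has area $k\,m(\Gamma)$, which exceeds
$m(k\Gamma)$.
\end{proof}

\section{Example III: Intersecting Minimizers with Disjoint Boundaries}

The following is Theorem 5.1 of \cite{Co2}, with the examples specified.

\begin{thm}\label{thmIII}
Let $\Gamma_1,\Gamma_2$ be disjoint simple closed curves in the boundary of a
mean convex $3$-manifold $M$, and let $\Sigma_1,\Sigma_2$ be properly embedded
minimizers with $\partial\Sigma_i=\Gamma_i$. If
$\Sigma_1\cap\Sigma_2\neq\emptyset$, then $\Gamma_1$ and $\Gamma_2$ are not
homologous in $\partial M$, or $H_2(M)\neq0$.

Each alternative occurs without the other. Namely, there are intersecting
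minimizers with disjoint connected boundaries in
\begin{itemize}
\item[(A)] a strictly mean convex handlebody in $\BR^3$, where $H_2(M)=0$;
\item[(B)] a strictly mean convex punctured $3$-torus, where $\partial M$ is a
sphere.
\end{itemize}
\end{thm}

Proper embeddedness is automatic when $M$ is strictly mean convex. Otherwise it
has to be assumed, as two concentric circles in a face of a cube show.

\begin{proof}[Proof of the first assertion]
Suppose that the curves are homologous in $\partial M$ and that $H_2(M)=0$. Then
$\Gamma_1\cup\Gamma_2$ bounds a subsurface $W\subset\partial M$. After reversing
the orientation of either $\Sigma_i$ if necessary, $\Sigma_1-\Sigma_2+W$ is a
cycle, where $W$ is oriented as part of $\partial M$. This cycle bounds a
$3$-chain. In other words, there is a locally constant function
$u:M\setminus(\Sigma_1\cup\Sigma_2)\to\BZ$, equal to $1$ on $\inr W$ and to $0$
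on $\partial M\setminus W$, that jumps by one across $\Sigma_1-\Sigma_2$
according to its orientation.

If the surfaces meet, Lemma \ref{cross} gives an interior point $q$ where they
cross transversally. On the four sectors at $q$, the values of $u$ are
$c-1,\ c,\ c+1,\ c$ for some integer $c$. Let $V=\{u>c\}$ if $c\geq1$, and
$V=\{u<c\}$ if $c\leq0$. Then $V$ misses $\partial M$ and occupies exactly one
sector at $q$. Its oriented boundary is $\pm(A_1-A_2)$, where $A_i$ is a part of
$\Sigma_i$ with the orientation of $\Sigma_i$.

The surfaces $\Sigma_1-A_1+A_2$ and $\Sigma_2-A_2+A_1$ have boundaries $\Gamma_1$
and $\Gamma_2$, and their total area is $|\Sigma_1|+|\Sigma_2|$. So both are
minimizers. But they have a crease at $q$, and rounding it decreases area. This
is a contradiction.
\end{proof}

The two examples share one observation. For $i=1,2$ let $T_i=\{x_i=0\}\subset
T^3$, and let $D_i\subset T_i$ be a closed disk that misses the circle
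$T_1\cap T_2$. Put $P_i=T_i\setminus\inr D_i$ and $\Gamma_i=\partial P_i$.

\begin{lem}\label{tori}
Let $M\subset T^3$ be a domain with $M\cap T_i=P_i$ for $i=1,2$. Let
$S_i\subset M$ be surfaces with $\partial S_i=\Gamma_i$ such that both cycles
$S_i-P_i$ are nullhomologous in $T^3$. Then $S_1\cap S_2\neq\emptyset$.
\end{lem}

\begin{proof}
The cycle $S_i+D_i$ is homologous to $T_i$. The intersection product of $T_1$ and
$T_2$ is the class of the $x_3$-circle, which is nonzero. So $S_1+D_1$ meets
$S_2+D_2$. Since $D_1\cap D_2=\emptyset$ and $D_i\cap M=\Gamma_i\subset S_i$, any
common point lies in $S_1\cap S_2$.
\end{proof}

\subsection{Example III-A: a handlebody}

Let $M\subset T^3$ be a thin smooth regular neighborhood of the union of the
three coordinate circles through the origin. It is a handlebody of genus three.
It meets $T_i$ in a one-holed torus $P_i$, whose complement is a disk missing
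$T_1\cap T_2$. Since $H_2(M)=0$, the homological hypothesis of Lemma \ref{tori}
always holds. Hence \emph{every surface in $M$ bounded by $\Gamma_1$ meets every
surface in $M$ bounded by $\Gamma_2$.}

This statement involves no metric. By Theorem \ref{exist}, part (A) follows once
$M$ is realized as a strictly mean convex domain in $\BR^3$. It is well known
that this can be done (see \cite{LM}), and here is a direct proof.

\begin{lem}\label{handlebody}
Every handlebody is diffeomorphic to a strictly mean convex domain in $\BR^3$.
\end{lem}

\begin{proof}
Let $F$ be a smooth compact planar domain with $g$ holes, and solve $\Delta v=-1$
in $F$ with $v=0$ on $\partial F$. By the maximum principle, $v>0$ inside $F$ and
$\nabla v\neq0$ on $\partial F$. Put $\Phi(x,z)=z^2-\e v(x)$. Then
$\{\Phi\leq0\}\subset F\times\BR$ is a smooth handlebody of genus $g$. On its
boundary $z^2=\e v$, and so
\begin{align*}
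|\nabla\Phi|^3H&=|\nabla\Phi|^2\Delta\Phi-\nabla^2\Phi(\nabla\Phi,\nabla\Phi)\\
&=\e^2\bigl[(2+\e)|\nabla v|^2+4v+\e\,\nabla^2v(\nabla v,\nabla v)\bigr].
\end{align*}
This is positive for small $\e>0$.
\end{proof}

\begin{rmk}
The handlebody in \cite{Co2} has genus two, and this can also be arranged. The
circle bundle $X$ over the torus with Euler number one has nilpotent fundamental
group, $H_1(X)=\BZ^2$, and a genus two Heegaard splitting $M\cup M'$ \cite{BZ}.
Let $D_1,D_2$ be disks that cut $M'$ into a ball. The surjection
$H_1(M)\to H_1(X)$ is an isomorphism, so each $\partial D_i$ bounds in $M$.
Disjoint minimizers $\Sigma_i$ for these curves would give disjoint closed
surfaces $\Sigma_i\cup D_i$ with connected complement. Then $\pi_1(X)$ would map
onto a free group of rank two, which is impossible.
\end{rmk}

\subsection{Example III-B: a punctured $3$-torus}

Now let $D_i$ be the round disk of radius $0.45$ centered in the unit square that
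forms $T_i$. Then $|P_i|=1-\pi(0.45)^2<0.4$. Thicken $D_1$ and $D_2$ to thin
ellipsoids with equators $\Gamma_1$ and $\Gamma_2$. Join the ellipsoids by a thin
tube along the segment from $(0,\frac12,\frac12)$ to $(\frac12,0,\frac12)$, and
smooth the joints. This gives a ball $B$ such that $M=T^3\setminus\inr B$
satisfies $M\cap T_i=P_i$. The curves $\Gamma_i$ are homologous in the sphere
$\partial M$.

Make $M$ strictly mean convex by Lemma \ref{conformal} with $\eta=1.1$, and let
$\Sigma_i$ be any minimizer with boundary $\Gamma_i$. Comparison with $P_i$ shows
that the flat area of $\Sigma_i$ is at most $\eta^2|P_i|<0.5$. So the cycle
$\Sigma_i-P_i$ has flat area less than $1$. The integrals of the forms
$dx_j\wedge dx_k$ over this cycle are integers of absolute value less than $1$,
so they vanish. Thus the cycle is nullhomologous in $T^3$, and Lemma \ref{tori}
gives $\Sigma_1\cap\Sigma_2\neq\emptyset$. This proves (B) and completes the
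proof of Theorem \ref{thmIII}.\qed

\end{document}
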